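\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}
\newtheorem{quel}[thml]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bT}{\mathbf{T}}
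\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title{Principal blocks with at most three character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannelli, Mart\'inez and Schaeffer Fry showed that if the principal $p$-block of a finite group has $k\leq 3$ character degrees, then its defect groups have derived length at most $k$. We give a short proof, which needs neither Brauer's Height Zero Conjecture nor the character theory of almost simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Much of block theory is concerned with what the irreducible characters of a finite group reveal about its $p$-subgroups. The model result is Brauer's Height Zero Conjecture, by which the character degrees in a block detect whether its defect groups are abelian. It is now a theorem (see \cite{KM13,MN21,MNST}), and attention has turned to nonabelian defect groups, for instance in \cite{MMR}, \cite{CLST} and \cite{JZ}. This note is about their derived length.

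\medskip

For a $p$-block $B$ with defect group $D$, let $\cd(B)$ be the set of degrees of the characters in $\Irr(B)$, and let $\dl(D)$ be the derived length of $D$. The following problem is recorded in \cite{Mar21}.

\begin{quel}[Navarro]\label{a}
Does $\dl(D)\leq|\cd(B)|$ always hold?
\end{quel}

Okuyama and Tsushima \cite{OT83} had already settled the case $|\cd(B)|=1$. For the principal block $B_0(G)$, the case of two degrees is due to Mart\'inez \cite{Mar21}, and the case of three degrees to Giannelli, Mart\'inez and Schaeffer Fry \cite{GMS}. Our purpose is to give a simpler proof of the combined statement, which is the main theorem of \cite{GMS}.

\begin{thml}[Giannelli--Mart\'inez--Schaeffer Fry]\label{main}
Suppose that the principal $p$-block of a finite group $G$ has at most three character degrees, and let $P\in\Syl_p(G)$. Then $\dl(P)\leq|\cd(B_0(G))|$.
\end{thml}

The proof in \cite{GMS} is the only one we know of. It invokes both directions of the Height Zero Conjecture for principal blocks \cite{KM13,MN21} and the main theorems of \cite{GRSS} and \cite{Mar21}. Each of these rests on its own analysis of the simple groups. The primes $2$ and $3$ then require three further theorems on almost simple groups, for which one has to follow characters under automorphisms and extend them inside the principal block.

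None of these results is used here. We deduce Theorem \ref{main}, for all primes at once, from the following statement, in which the number of degrees is unrestricted.

\begin{thml}\label{count}
Let $N$ be a minimal normal subgroup of a finite group $G$, and suppose that $N$ is a direct power of a nonabelian simple group $S$ of order divisible by $p$. Then at least two members of $\cd(B_0(G))$ are larger than every member of $\cd(B_0(G/N))$. There are at least three such members if some perfect central extension of $S$ has non-metabelian Sylow $p$-subgroups.
\end{thml}

The idea is to start from a character of \emph{largest} degree in $B_0(G/N)$. Clifford theory then reproduces the nontrivial degrees of $B_0(S)$ inside $\cd(B_0(G))$, multiplied by a common constant and by unknown divisors of $|\Out(S)|$. These divisors are too small to matter, so we never have to find them. Since the nontrivial degrees of $B_0(S)$ have no common factor, two new degrees appear automatically. A third appears as soon as $B_0(S)$ contains one pair of characters whose degrees satisfy a numerical condition.

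This argument occupies Section \ref{sec:red}, and the pairs are written down in Sections \ref{sec:lie} and \ref{sec:alt}. The classification of finite simple groups is still needed, together with standard facts on the degrees and blocks of the simple groups themselves. No computer calculation is involved.

We keep several ideas from \cite{GMS}. These are the passage to a component, the final step in which $P$ is shown to be metabelian-by-abelian, and the unipotent characters $\chi_j$ of Section \ref{sec:unip}. Our Lemma \ref{lift} develops the induction from the normalizer of a simple factor in \cite[Lemma 2.2]{GMS}, and it controls blocks as in the proof of \cite[Lemma 2.4]{GMS}. An induction that adds up the contributions of $N$ and $G/N$ is used for a different invariant in \cite{CLST}.

\section{Reduction to simple groups}\label{sec:red}

All groups are finite, except for the algebraic groups of Section \ref{sec:lie}, and the prime $p$ is fixed. Whenever $S$ denotes a nonabelian simple group, we write
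\[
o=|\Out(S)|.
\]

\subsection{Auxiliary lemmas}

We first recall some basic block theory.

\begin{lem}\label{basic}
Let $M\trianglelefteq G$.
\begin{enumerate}
\item $\Irr(B_0(G/M))\subseteq\Irr(B_0(G))$.
\item The irreducible characters of $M$ that lie under some member of $\Irr(B_0(G))$ are exactly the members of $\Irr(B_0(M))$.
\item If $\bC_G(Q)\leq M$ for some $p$-subgroup $Q$ of $M$, then every irreducible character of $G$ over a member of $\Irr(B_0(M))$ lies in $B_0(G)$.
\item If $G=M\times L$, then $\Irr(B_0(G))=\Irr(B_0(M))\times\Irr(B_0(L))$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (iv) follow from the description of blocks by central characters. Part (ii) is \cite[Theorems 9.2 and 9.4]{N98}. Part (iii) is \cite[Lemma 3.1]{NT12} combined with the Third Main Theorem.
\end{proof}

The next lemma is Burnside's familiar argument, applied within a block.

\begin{lem}\label{gcd}
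If $p$ divides $|G|$, then $B_0(G)$ contains nontrivial irreducible characters, and the greatest common divisor of their degrees is $1$.
\end{lem}

\begin{proof}
Let $x\in G$ have order $p$. By weak block orthogonality \cite[Corollary 3.7]{N98}, we have $\sum\alpha(1)\alpha(x)=-1$, where $\alpha$ runs over the nontrivial members of $\Irr(B_0(G))$. So the sum is not empty. If $d$ divides every $\alpha(1)$, then $1/d$ is an algebraic integer.
\end{proof}

\begin{lem}\label{lift}
Let $G$, $N$ and $S$ be as in Theorem \ref{count}. There is a positive integer $c$ with the following properties.
\begin{enumerate}
\item Every member of $\cd(B_0(G/N))$ is at most $c\cdot o$.
\item For each nontrivial $\alpha\in\Irr(B_0(S))$ there is a divisor $a_\alpha$ of $o$ such that $c\,a_\alpha\alpha(1)\in\cd(B_0(G))$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N=S_1\times\dots\times S_t$ with $S=S_1$. Put $H=\bN_G(S)$, $C=\bC_G(S)$ and $M=\bigcap_i\bN_G(S_i)$. Then $|G:H|=t$, and $S\times C$ is a normal subgroup of $H$ whose index divides $o$.

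Let $Q\in\Syl_p(N)$. An element that centralizes $Q\cap S_i\neq1$ normalizes $S_i$, so $\bC_G(Q)\leq M$. It follows that whenever $\chi\in\Irr(G)$ lies over $\psi\in\Irr(H)$,
\begin{equation}\label{iff}
\chi\in\Irr(B_0(G))\iff\psi\in\Irr(B_0(H)).
\end{equation}
Indeed, $\chi$ and $\psi$ lie over a common $\theta\in\Irr(M)$, and by Lemma \ref{basic}(ii) and (iii) each side is equivalent to $\theta\in\Irr(B_0(M))$.

Choose $\mu\in\Irr(B_0(G/N))$ of largest degree, and view it in $B_0(G)$. Let $\nu\in\Irr(H)$ lie under $\mu$, and let $1_S\times\gamma\in\Irr(S\times C)$ lie under $\nu$. By \eqref{iff} we have $\nu\in\Irr(B_0(H))$, and hence $\gamma\in\Irr(B_0(C))$. Set $c=t\gamma(1)$. Then $\mu(1)\leq|G:SC|\gamma(1)\leq c\cdot o$, which is (i).

Now let $\alpha\in\Irr(B_0(S))$ be nontrivial. By Lemma \ref{basic}, some $\psi\in\Irr(B_0(H))$ lies over $\alpha\times\gamma$. By \cite[Corollary 11.29]{Is}, we have $\psi(1)=a_\alpha\alpha(1)\gamma(1)$ for a divisor $a_\alpha$ of $|H:SC|$. As $N\leq\ker\mu$, the character $\gamma$ is trivial on $S_2\times\dots\times S_t$. Thus $\psi$ lies over $\alpha\times1\times\dots\times1\in\Irr(N)$, whose stabilizer in $G$ is contained in $H$. By the Clifford correspondence $\psi^G$ is irreducible. It has degree $c\,a_\alpha\alpha(1)$, and it lies in $B_0(G)$ by \eqref{iff}.
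\end{proof}

\subsection{Necessary results on simple groups}

The classification enters through two statements, both about degrees alone. They are proved in Sections \ref{sec:lie} and \ref{sec:alt}.

\begin{thm}\label{out}
If $S$ is a nonabelian simple group, then $\alpha(1)>o$ for every nontrivial $\alpha\in\Irr(S)$.
\end{thm}

\begin{defi}
Let $\alpha,\beta\in\Irr(S)$ and $g=\gcd(\alpha(1),\beta(1))$. We call $(\alpha,\beta)$ a \emph{separating pair} if neither $g$ nor $\beta(1)/g$ divides $o$.
\end{defi}

\begin{thm}\label{pair}
Let $K$ be a quasisimple group whose Sylow $p$-subgroups are not metabelian, and let $S=K/\bZ(K)$. Then $B_0(S)$ contains a separating pair.
\end{thm}

\subsection{The reduction theorem}

Granting Theorems \ref{out} and \ref{pair}, we can prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{count}]
In the notation of Lemma \ref{lift}, let
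\[
X=\{a_\alpha\alpha(1)\mid 1_S\neq\alpha\in\Irr(B_0(S))\}.
\]
Every member of $X$ exceeds $o$, by Theorem \ref{out}. So the numbers $cx$ with $x\in X$ belong to $\cd(B_0(G))$ and exceed every member of $\cd(B_0(G/N))$. It remains to count them.

The number $\gcd(X)$ divides $o\cdot\alpha(1)$ for every nontrivial $\alpha\in\Irr(B_0(S))$, so it divides $o$ by Lemma \ref{gcd}. In particular $\gcd(X)\notin X$, and therefore $|X|\geq2$.

Under the additional hypothesis, $B_0(S)$ contains a separating pair $(\alpha,\beta)$. Let $g=\gcd(\alpha(1),\beta(1))$. Both characters are nontrivial, as $g>1$. If $a_\alpha\alpha(1)=a_\beta\beta(1)$, then $\beta(1)/g$ divides $a_\alpha$ and hence $o$, which is excluded. So $X$ has two distinct members divisible by $g$. Since $g$ does not divide $o$, it does not divide $\gcd(X)$, and $X$ must have a third member.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
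We use induction on the order of $G$.

\medskip
\textit{Step 1: We may assume that $\bO_{p'}(G)=1$ and that $G$ has a component $K$.}
\medskip

If $\bO_{p'}(G)>1$, apply the inductive hypothesis to $G/\bO_{p'}(G)$ and use Lemma \ref{basic}(i). So let $\bO_{p'}(G)=1$. If $G$ has no component, then $\bO_p(G)$ is the generalized Fitting subgroup and contains its own centralizer \cite[(31.13)]{Asch}. Lemma \ref{basic}(iii) then gives $\Irr(B_0(G))=\Irr(G)$. A group with $k\leq3$ character degrees is solvable of derived length at most $k$ \cite[Corollary 12.6 and Theorem 12.15]{Is}, so the theorem holds in this case.

\medskip
\textit{Step 2: We have $|\cd(B_0(G))|=3$ and $\dl(P)\leq3$.}
\medskip

Let $N$ be the central product of the $G$-conjugates of $K$, and put $Z=\bZ(N)$ and $S=K/\bZ(K)$. Then $N/Z$ is a minimal normal subgroup of $G/Z$ and a direct power of $S$. The prime $p$ divides $|K|$, because $\bO_{p'}(G)=1$. It therefore divides $|S|$, because a perfect group has no nontrivial central Sylow subgroup. Theorem \ref{count} and Lemma \ref{basic}(i) give
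\[
3\geq|\cd(B_0(G))|\geq|\cd(B_0(G/Z))|\geq|\cd(B_0(G/N))|+2.
\]
Hence $|\cd(B_0(G))|=3$ and $|\cd(B_0(G/N))|=1$. Moreover, $K$ has metabelian Sylow $p$-subgroups, by the second part of Theorem \ref{count}.

By induction $PN/N$ is abelian. The group $P\cap N$ is a central product of Sylow $p$-subgroups of the conjugates of $K$, so it is metabelian. Thus $\dl(P)\leq3$.
\end{proof}

\section{Groups of Lie type}\label{sec:lie}

In this section we prove Theorem \ref{out}, and Theorem \ref{pair} for the sporadic groups and the groups of Lie type.

In Theorem \ref{pair} we may factor out $\bO_{p'}(K)$, so we always assume that $\bZ(K)$ is a $p$-group. We fix $Q\in\Syl_p(K)$. A group of nilpotency class at most $3$ is metabelian, so the hypothesis of that theorem implies that
\begin{equation}\label{class}
\text{$Q$ has class at least $4$, and its image in $S$ has class at least $3$.}
\end{equation}
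We dispose of the sporadic groups first.

\begin{pro}\label{sporadic}
Theorem \ref{pair} holds when $S$ is sporadic or is the Tits group ${}^2F_4(2)'$.
\end{pro}

\begin{proof}
A non-metabelian $p$-group has order at least $p^6$ \cite[Satz III.7.11]{Hup}. By the group orders and Schur multipliers in \cite{Atlas}, only the cases in Table \ref{tab:spor} can arise. In each of them, the centralizer orders in \cite{Atlas} show that no nontrivial $p'$-element of $S$ centralizes a Sylow $p$-subgroup. So the Sylow normalizer has a single block, by Lemma \ref{basic}(iii). By the First Main Theorem, $B_0(S)$ is the only block of maximal defect, and so it contains all irreducible characters of $p'$-degree.

The table gives two such degrees from \cite{Atlas}. They satisfy $g>2$ and $\beta(1)/g>2$, whereas $o\leq2$.
\end{proof}

\begin{table}[ht]
\caption{Separating pairs in the sporadic groups and the Tits group}\label{tab:spor}
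\small
\[
\begin{array}{llrr|llrr}
S&p&\alpha(1)&\beta(1)&S&p&\alpha(1)&\beta(1)\\\hline
M_{12}&2&11&55&McL&2&231&5103\\
M_{22}&2&21&231&McL&3&22&770\\
M_{23}&2&231&253&Fi_{22}&2&429&1001\\
M_{24}&2&23&253&Fi_{22}&3&1001&1430\\
J_2&2&21&63&Fi_{23}&2,3&5083&279565\\
J_3&2,3&85&323&Fi_{24}'&2,3&8671&555611\\
J_4&2&1333&299367&HN&2&133&9405\\
HS&2&77&231&HN&3,5&133&3344\\
He&2&51&153&Ly&2&1152735&4226695\\
Ru&2&783&20475&Ly&3,5&45694&120064\\
O'N&2&32395&58311&Th&2,3&4123&30875\\
Suz&2,3&143&1001&B&2&4371&96255\\
Co_1&2,3&299&1771&B&3&1139374&9458750\\
Co_2,\,Co_3&2,3&23&253&B&5&4371&1139374\\
{}^2F_4(2)'&2&27&351&M&2,3,5,7&196883&19360062527
\end{array}
\]
\end{table}

A simple group of Lie type will mean a simple group $S=H/\bZ(H)$ with $H=\bH^F$, where $\bH$ is a simple, simply connected algebraic group in characteristic $r$ and $F$ is a Steinberg endomorphism. The \emph{rank} and the Weyl group $W$ are always those of $\bH$. We write $q=r^f$ for the usual field parameter, so that $f$ is odd for the Suzuki and Ree groups. A sign $\epsilon=\pm1$ distinguishes the untwisted and twisted forms of $A_{n-1}$, $D_n$ and $E_6$, and ${}^3D_4$ counts as an exceptional type.

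By \cite[Theorem 2.5.12]{GLS}, the $r$-part of $o$ divides $6f$. It is therefore at most $rf\leq r^f=q$, and in particular
\begin{equation}\label{qsq}
q^2\nmid o.
\end{equation}

\begin{proof}[Proof of Theorem \ref{out}]
Since $\alpha(1)\geq3$, we may assume that $o\geq3$, and then $S$ is of Lie type. For $\PSL_2(9)$, $\PSL_3(4)$, $\PSU_4(3)$ and $D_4(2)$, the least nontrivial degrees are $5$, $20$, $21$ and $28$, while $o$ is $4$, $12$, $8$ and $6$ respectively \cite{Atlas}. For the other groups with $o\geq3$, the Landazuri--Seitz bounds \cite{LS} (see \cite[Tables 5.1.A, 5.1.B and 5.3.A]{KL}) imply the following.
\[
\begin{array}{l|l|l}
S&\alpha(1)\text{ is at least}&o\text{ is at most}\\\hline
\PSL_2(q)&(q-1)/\gcd(2,q-1)&f\gcd(2,q-1)\\
\PSL_n(q),\ n\geq3&q^{n-1}-1&2f(q-1)\\
\PSU_n(q),\ n\geq3&(q^n-q)/(q+1)&2f\gcd(n,q+1)\\
D_n^\epsilon(q),\ {}^3D_4(q),\ E_6^\epsilon(q)&q^4&6f\gcd(2,q-1)^2\\
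\text{all other types}&2f+1&2f
\end{array}
\]
In the first row, $o\geq3$ and $q\neq9$ force $q=8$ or $q\geq16$, so the middle entry exceeds the last. The same holds in the other rows, as one sees using $2f\leq q$.
\end{proof}

\subsection{Some unipotent characters}\label{sec:unip}

Unipotent characters of $H$ are trivial on $\bZ(H)$, so we regard them as characters of $S$. They lie in $B_0(S)$ if and only if they lie in $B_0(H)$ \cite[Theorems 9.9 and 9.10]{N98}. Their labels and degree polynomials are given in \cite[Sections 13.8 and 13.9]{Car}. We write $\Phi_i$ for the $i$th cyclotomic polynomial, and also for its value at $q$.

For the classical types and $0\leq j<n/2$, let $\chi_j$ be the unipotent character labelled by
\[
(n-j,j),\qquad\binom{j\quad n-j+1}{0},\qquad\binom{n-j}{j},\qquad\binom{j\quad n-j}{-}
\]
in type $A_{n-1}^\epsilon$, in types $B_n$ and $C_n$, in type $D_n$ and in type ${}^2D_n$, respectively. Then $\chi_0=1_S$. For $j\geq1$, the degree formulas show that the $r$-part of $\chi_j(1)$ is
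\begin{equation}\label{rpart}
\chi_j(1)_r=\begin{cases}q^j/2&\text{in types $B_n$ and $C_n$ with $r=2$,}\\ q^j&\text{otherwise.}\end{cases}
\end{equation}

\begin{pro}\label{unip}
Suppose that the rank is at least $3$, or that $S=B_2(q)$ with $q$ odd, or that $S=G_2(q)$. Then $S$ has a separating pair of unipotent characters, neither of which is the Steinberg character. In types ${}^3D_4$, $F_4$, $E_6^\epsilon$, $E_7$ and $E_8$, both degree polynomials can be taken prime to $\Phi_1\Phi_2$.
\end{pro}

\begin{proof}
If the rank is at least $3$, we take $\alpha$ and $\beta$ from Table \ref{tab:lie}. For the exceptional types, both characters are listed in \cite[Section 13.9]{Car}, where our $q$ is written $q^2$ in type ${}^2F_4$. For the classical types, $\alpha=\chi_1$ and $\beta$ is its Alvis--Curtis dual. Duality replaces a degree polynomial $D(x)$ by $\pm x^RD(x^{-1})$, where $R$ is the number of positive roots \cite[Section 3.4]{GM}, and this gives the stated value of $k$.

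In every row $g=\alpha(1)>o$ by Theorem \ref{out}. Also $k\geq2$, so $\beta(1)/g=q^k$ does not divide $o$, by \eqref{qsq}.

\begin{table}[ht]
\caption{Unipotent characters $\alpha,\beta$ with $\beta(1)=q^k\alpha(1)$}\label{tab:lie}
\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{Type}&\alpha(1)&k\\\hline
A_{n-1}^\epsilon,\ n\geq4&q(q^{n-1}-\epsilon^{n-1})/(q-\epsilon)&n(n-3)/2\\
B_n,\ C_n,\ n\geq3&q(q^{n-1}-1)(q^n+1)/(2(q-1))&n(n-2)\\
D_n^\epsilon,\ n\geq4&q(q^n-\epsilon)(q^{n-2}+\epsilon)/(q^2-1)&(n-1)(n-2)\\
{}^3D_4&q\Phi_{12}&6\\
{}^2F_4&q\Phi_6\Phi_{12}&4\\
F_4&q^2\Phi_3^2\Phi_6^2\Phi_{12}&8\\
E_6&q^2\Phi_4\Phi_5\Phi_8\Phi_{12}&18\\
{}^2E_6&q^2\Phi_4\Phi_8\Phi_{10}\Phi_{12}&18\\
E_7&q^2\Phi_3^2\Phi_6^2\Phi_9\Phi_{12}\Phi_{18}&35\\
E_8&q^2\Phi_5\Phi_7\Phi_{10}\Phi_{14}\Phi_{15}\Phi_{20}\Phi_{30}&72
\end{array}
\]
\end{table}

In the two remaining cases $o\leq2f$. For $B_2(q)$ with $q$ odd, take $\alpha(1)=\frac12q(q+1)^2$ and $\beta(1)=\frac12q(q^2+1)$. Then $g=q$ and $\beta(1)/g=(q^2+1)/2$, and both exceed $2f$.

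For $G_2(q)$, where $q\geq3$, take $\alpha(1)=\frac12q\Phi_1^2\Phi_3$ and $\beta(1)=\frac13q\Phi_3\Phi_6$. The $3'$-part of $\Phi_3$ divides $g$. The $3'$-part of $\Phi_6$ is prime to $\alpha(1)$, so it divides $\beta(1)/g$. As $9$ divides neither $\Phi_3$ nor $\Phi_6$, both $3'$-parts are at least $(q^2-q+1)/3>2f$.

Finally, none of the degrees we have used is a power of $r$, so the Steinberg character does not occur.
\end{proof}

\subsection{Non-defining characteristic}

Let $p\neq r$, and suppose that $S$ is not a Suzuki or Ree group. We use three standard facts about unipotent blocks.

\begin{enumerate}
\item[(a)] If $p=2$ and $S$ is classical, then all unipotent characters lie in the principal block \cite[Theorem 21.14]{CE04}.
\item[(b)] Let $e$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$. If the centralizer $\bT$ of a Sylow $\Phi_e$-torus of $\bH$ is a torus, then all constituents of the Deligne--Lusztig character $R_{\bT}^{\bH}(1)$ lie in the principal block (\cite[Th\'eor\`eme A]{En}; see also \cite[Theorem A]{KM15}). The condition on $\bT$ always holds for $e\in\{1,2\}$.
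\item[(c)] Let $p$ be odd and $S$ classical. Let $d$ be the order modulo $p$ of $\epsilon q$ in type $A^\epsilon_{n-1}$, and of $q^2$ in the other types. Partitions with the same $d$-core label characters in the same block. So do symbols with the same $d$-core if $p\mid q^d-1$, and symbols with the same $d$-cocore if $p\mid q^d+1$. (See \cite{FS82,FS89}, and \cite{BMM,En} for arbitrary $q$. We apply this only to non-degenerate symbols.)
\end{enumerate}

\begin{pro}\label{nondef}
Theorem \ref{pair} holds when $S$ is of Lie type in characteristic $r\neq p$.
\end{pro}

\begin{proof}
As $\bZ(K)$ is an $r'$-group, $K$ is a quotient of $H$ \cite[Section 6.1]{GLS}. A Sylow $p$-subgroup of $H$ normalizes a maximal torus of $\bH$ \cite[II.5.19]{SS}, so it is an extension of an abelian group by a subgroup of $W$. Hence $W$ has nonabelian Sylow $p$-subgroups.

In rank at most $2$, this leaves only $B_2(q)$ with $p=2$ and $q$ odd. It also excludes ${}^2F_4(q)$, where $p$ is odd and $|W|=2^7\cdot3^2$. In particular, Proposition \ref{unip} applies. If $S$ is classical and $p=2$, we are done by (a).

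Let $S$ be exceptional. Since $p^3$ divides $|W|$, we have $p\leq3$, and so $e\in\{1,2\}$ in (b). Let $\chi$ be either character from Proposition \ref{unip}. Its degree polynomial is a rational combination of the degree polynomials of those $R_{\bT}^{\bH}(1)$ in which $\chi$ occurs \cite[Section 2.3]{GM}. The latter are divisible by $\Phi_e$ unless $\bT$ contains a Sylow $\Phi_e$-torus. As the degree polynomial of $\chi$ is prime to $\Phi_e$, it follows that $\chi$ occurs for such a torus. By (b), it lies in $B_0(S)$.

Finally, let $S$ be classical and $p$ odd. The Sylow $p$-subgroups of $W$ are those of $\fS_n$, so $n\geq p^2>4(p-1)$. We may therefore define
\[
\alpha=\chi_{p-1},\qquad\beta=\chi_{2(p-1)}.
\]
Let $j\in\{p-1,2(p-1)\}$ and let $d$ be as in (c). Then $j/d$ is an integer, and it is even outside type $A_{n-1}^\epsilon$. By removing $j/d$ hooks of length $d$ (or cohooks, as appropriate), we can turn the labels of both $\chi_j$ and $\chi_0$ into the label of the trivial character with $n-j$ in place of $n$. So $\alpha$ and $\beta$ lie in $B_0(S)$, by (c).

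By \eqref{rpart}, $q^2$ divides $\beta(1)/g$. It also divides $g$, except possibly in types $B_n$ and $C_n$ with $r=2$, where instead $g\geq q>f=o$. In view of \eqref{qsq}, the pair is separating.
\end{proof}

\subsection{Defining characteristic}

\begin{pro}\label{defchar}
Theorem \ref{pair} holds when $S$ is of Lie type in characteristic $p$.
\end{pro}

\begin{proof}
The Sylow $p$-subgroups of $A_1(q)$, $A_2^\epsilon(q)$, ${}^2B_2(q)$ and $B_2(2^f)$ have class at most $2$. Those of ${}^2G_2(q)$ have class $3$, and this group has trivial Schur multiplier. (See \cite[Sections 2.4, 3.3 and 6.1]{GLS}.) All these groups are excluded by \eqref{class}.

Proposition \ref{unip} covers the remaining groups. The pair it provides lies in $B_0(S)$, since this block contains every irreducible character of $S$ other than the Steinberg character \cite[Theorem 6.18]{CE04}.
\end{proof}

\section{Alternating groups}\label{sec:alt}

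Two hook characters complete the proof of Theorem \ref{pair}. The estimate below for the common divisor of two binomial coefficients is that of Erd\H{o}s and Szekeres \cite{ES}.

\begin{pro}\label{alt}
Theorem \ref{pair} holds when $S=\fA_n$.
\end{pro}

\begin{proof}
For $n\leq7$, the Sylow $p$-subgroups of $S$ have order at most $p^3$, contrary to \eqref{class}. So $n\geq8$ and $o=2$, and the Schur multiplier of $S$ has order $2$. If $p$ is odd, then $Q$ is isomorphic to a Sylow $p$-subgroup of $\fS_n$, and these are metabelian for $n<p^3$. Thus $n\geq p^3$ for every $p$. As $\fA_8\cong\PSL_4(2)$ has been treated, we may also assume that $n\geq9$.

Put $m=n-1$. The character of $\fS_n$ labelled by $(n-j,1^j)$ has degree $\binom mj$. Its restriction to $\fA_n$ is irreducible unless $2j=m$, in which case it has two constituents of equal degree. If $p$ divides $j$, then $(n-j,1^j)$ has the same $p$-core as $(n)$, so the character lies in $B_0(\fS_n)$ \cite[6.1.21]{JK}. Let $\alpha,\beta\in\Irr(B_0(\fA_n))$ lie under the characters with $j=p$ and $j=2p$, respectively.

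If $n=9$, then $p=2$, $\alpha(1)=28$ and $\beta(1)=35$, and the pair is separating. Otherwise $m>4p$, so $\alpha(1)=\binom mp$ and $\beta(1)=\binom m{2p}$. The identity
\[
\beta(1)\binom{2p}p=\alpha(1)\binom{m-p}p
\]
shows that $\alpha(1)/g$ divides $\binom{2p}p$. Consequently
\[
g\geq\binom mp\Big/\binom{2p}p\geq2^p>2
\qquad\text{and}\qquad
\frac{\beta(1)}g\geq\frac{\beta(1)}{\alpha(1)}=\binom{m-p}p\Big/\binom{2p}p\geq\Big(\frac32\Big)^p>2,
\]
as required.
\end{proof}

By the classification, Propositions \ref{sporadic}, \ref{nondef}, \ref{defchar} and \ref{alt} prove Theorem \ref{pair}. The proofs of Theorems \ref{main} and \ref{count} are now complete.

\section{More on the number of degrees}

Since Theorem \ref{count} assumes nothing about $|\cd(B_0(G))|$, it can be iterated.

\begin{cor}\label{chief}
If a chief series of $G$ has $k$ nonabelian factors of order divisible by $p$, then $|\cd(B_0(G))|\geq2k+1$.
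\end{cor}

\begin{proof}
For each factor $N/M$ of the series we have $\cd(B_0(G/N))\subseteq\cd(B_0(G/M))$. For the $k$ factors in question, the second set has at least two more members than the first, by Theorem \ref{count}.
\end{proof}

In particular, a group with at most two degrees in its principal $p$-block is $p$-solvable, which recovers a theorem of Mart\'inez \cite{Mar21}. Corollary \ref{chief} uses only the first part of Theorem \ref{count}, so the only fact about simple groups that it needs is Theorem \ref{out}.

\end{document}
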